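\documentclass[a4paper,10pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\I}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
{\Large\bf A short proof of the characterization of\\[2pt]
subexponential densities of compound Poisson sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip
{\bf Abstract}
Shimura and Watanabe determined when the density of a compound Poisson sum on the half line is subexponential. We prove their theorem directly from the size-bias equation of the compound Poisson law and its inverse. Apart from elementary integration theory, only the uniform convergence theorem for long-tailed functions is needed. The proof also replaces their square integrability assumption by a necessary and sufficient condition.

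\medskip
\noindent{\bf Keywords} subexponential density, compound Poisson distribution, L\'evy measure

\section{Introduction and main results}

All functions below are measurable, are defined on $\mathbb R_+:=[0,\infty)$, and are extended by zero to the negative half line. Nonnegative functions may take the value $\infty$, with $0\cdot\infty=0$. Convolutions are defined at each point by $f\otimes g(x):=\int_0^xf(x-z)g(z)dz$, and $f^{n\otimes}$ is the $n$-fold convolution of $f$. We abbreviate $\int_0^\infty f(x)dx$ to $\I{f}$. The notation $f(x)\sim g(x)$ means that both sides are finite and positive for large $x$ and that their ratio tends to $1$ as $x\to\infty$.

\begin{defi}
(i) The class ${\bf L}$ of {\it long-tailed functions} consists of all $g\geq0$ such that $g(x+a)\sim g(x)$ for each real $a$.

(ii) The class $\mathcal L_d$ consists of the probability densities in ${\bf L}$. The class $\mathcal S_d$ of {\it subexponential densities} consists of those $g\in\mathcal L_d$ for which $g^{2\otimes}(x)\sim2g(x)$.

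(iii) A function is {\it eventually locally bounded} if, for some $A$, it is bounded on $[A,T]$ for every $T>A$.
\end{defi}

Fix $\lambda\in(0,\infty)$ and a probability density $\phi$ on $\mathbb R_+$. For $t>0$, the compound Poisson law with L\'evy measure $t\lambda\phi(x)dx$ has mass $e^{-\lambda t}$ at the origin and density $(1-e^{-\lambda t})p^t(x)$ on $(0,\infty)$, where
$$p^t(x):=\frac1{e^{\lambda t}-1}\sum_{n=1}^\infty\frac{(\lambda t)^n}{n!}\phi^{n\otimes}(x).$$
Put $p:=p^1$. Shimura and Watanabe (2020) studied the following question.

\medskip
\noindent{\bf Problem 1} Which implications hold among these four assertions?

(a) $p\in\mathcal S_d$.

(b) $\phi\in\mathcal S_d$.

(c) $\phi\in\mathcal L_d$ and $(1-e^{-\lambda})p(x)\sim\lambda\phi(x)$.

(d) $\phi\in\mathcal L_d$ and $p(x)\sim C\phi(x)$ for some $C\in(0,\infty)$.

\medskip
\noindent Their Theorem 1.1 states that (a)$\Rightarrow$(b), that (d)$\Leftrightarrow$(c)$\Rightarrow$(a), and that all four assertions are equivalent when $\phi$ is square integrable. It is contained in parts (i) and (iii) of the next theorem.

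\begin{theo}
(i) Assertions (a), (c) and (d) are equivalent, and each of them implies (b).

(ii) Suppose that (b) holds. Then (c) holds if and only if $p$ is eventually locally bounded.

(iii) If $\int_0^\infty\phi(x)^2dx<\infty$, then assertions (a)--(d) are equivalent.
\end{theo}

\begin{rem}
The corresponding theorem for distribution tails is due to Embrechts et al.\ (1979), and the one for lattice laws to Embrechts and Hawkes (1982). Kl\"uppelberg (1989) treated bounded $\phi\in\mathcal L_d$. Remark 2.1 (b) of Shimura and Watanabe (2020) shows that (b) alone does not imply (c).

To prove (a)$\Rightarrow$(b), Shimura and Watanabe remove the small jumps in finitely many slices, comparing upper and lower limits at each step, until the remaining L\'evy mass is below $\log2$. They then invert the exponential by a logarithmic series, using Kesten's bound and Laplace transforms. This argument implicitly gives (a)$\Rightarrow$(d) too. For (d)$\Rightarrow$(c)$\Rightarrow$(a) they quote the characterization of local subexponentiality by Watanabe and Yamamuro (2010), which rests on Watanabe (2008). Matsui (2022) extended their method to two-sided densities, and Matsui and Watanabe (2023) treated interval probabilities.

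The proof below uses no truncation of the L\'evy measure, no Kesten bound, no transform, and no earlier theorem on subexponentiality. Its main observation is that the inverse of the size-bias equation has a kernel dominated by a multiple of $p$, whatever the value of $\lambda$. Thus (a)$\Rightarrow$(c) becomes a single application of dominated convergence. The sources of the ingredients are given in Remark 3.1.
\end{rem}

Part (ii) removes the square integrability assumption from Corollary 1.1 (i) of Shimura and Watanabe (2020).

\begin{cor}
If $p^t\in\mathcal S_d$ for one $t>0$, then for every $t>0$ we have $p^t\in\mathcal S_d$ and $(1-e^{-\lambda t})p^t(x)\sim t\lambda\phi(x)$.
\end{cor}

Sect.\ 2 recalls two classical facts and derives a convergence lemma. Sect.\ 3 contains the proofs of the theorem and the corollary.

\section{Preliminaries}

We use the following two facts.

\medskip
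\noindent{\bf (D)} {\it Dominated convergence with a varying majorant} (Pratt (1960)). Suppose that $|F_x|\leq G_x$ for all large $x$. Suppose also that, as $x\to\infty$, we have $F_x\to F$ and $G_x\to G$ a.e.\ and $\I{G_x}\to\I{G}<\infty$. Then $\I{F_x}\to\I{F}$. This is Fatou's lemma applied to $G_x\pm F_x$.

\medskip
\noindent{\bf (U)} {\it Uniform convergence} (Theorem 1.2.1 of Bingham et al.\ (1987), applied to $g(\log x)$). If $g\in{\bf L}$, then $g(x+a)/g(x)\to1$ uniformly for $a$ in any compact set. In particular, $g$ and $1/g$ are eventually locally bounded.

\medskip
For $x>0$, define a weighted convolution by
$$g\odot h(x):=\int_0^x\Bigl(1-\frac zx\Bigr)g(x-z)h(z)dz.$$
The substitution $z\mapsto x-z$ gives $g\odot g=g^{2\otimes}/2$. Consequently,
\begin{equation}\label{sub}
g/\I{g}\in\mathcal S_d\quad\mbox{implies}\quad g\odot g(x)/g(x)\to\I{g}.
\end{equation}
For $g\in{\bf L}$ and large $x$, we can write
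\begin{equation}\label{ker}
\frac{g\odot h(x)}{g(x)}=\I{K_xh},\qquad
K_x(z):=1_{[0,x)}(z)\Bigl(1-\frac zx\Bigr)\frac{g(x-z)}{g(x)}.
\end{equation}
Here $K_x\geq0$, and $K_x(z)\to1$ as $x\to\infty$ for each $z\geq0$.

\begin{lem}
Let $g\in{\bf L}$, and let $h\geq0$ be integrable with $g\odot h(x)/g(x)\to\I{h}$.

(i) If $|k|\leq h$, then $g\odot k(x)/g(x)\to\I{k}$.

(ii) If $0\leq f\leq h$ and $f(x)\sim cg(x)$ with $c\in(0,\infty)$, then $f/\I{f}\in\mathcal S_d$.
\end{lem}

Proof. For (i), apply (D) with $F_x=K_xk$ and $G_x=K_xh$.

In (ii), we clearly have $f\in{\bf L}$. For all large $x$ and all $z\in[0,x/2]$,
$$\frac{f(x-z)}{f(x)}\leq2\,\frac{g(x-z)}{g(x)}\leq4K_x(z).$$
Hence (D) with $G_x=4K_xh$ gives
$$\frac{f^{2\otimes}(x)}{2f(x)}=\int_0^{x/2}\frac{f(x-z)}{f(x)}f(z)dz\to\I{f},$$
which is the assertion.\hfill$\Box$

\section{Proofs of Theorem 1.1 and its corollary}

Put
$$u:=\lambda\phi,\qquad q:=\sum_{n=1}^\infty\frac{u^{n\otimes}}{n!}=(e^\lambda-1)p,\qquad
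k:=\sum_{n=1}^\infty\frac{(-1)^nu^{n\otimes}}{n!},$$
with $k:=0$ on the null set where $q=\infty$. Then
\begin{equation}\label{mass}
u\leq q,\qquad|k|\leq q,\qquad1+\I{q}=e^\lambda,\qquad1+\I{k}=e^{-\lambda}.
\end{equation}
In this notation, (c) says that $u\in{\bf L}$ and $q(x)/u(x)\to e^\lambda$. Assertion (d) says that $u\in{\bf L}$ and $q(x)/u(x)$ has a limit in $(0,\infty)$. The key to the proof is a pair of identities.

\begin{lem}
For every $x>0$,
\begin{equation}\label{fwd}
q(x)=u(x)+u\odot q(x).
\end{equation}
If $q(x)$ and $q^{2\otimes}(x)$ are finite, then also
\begin{equation}\label{inv}
u(x)=q(x)+q\odot k(x).
\end{equation}
\end{lem}

Proof. Write $\tilde f(x):=xf(x)$, so that $\tilde f\otimes g(x)=x\,(f\odot g)(x)$. For $n\geq2$, the value $u^{n\otimes}(x)$ is the integral of $u(y_1)\cdots u(y_n)$ over the simplex $y_1+\dots+y_n=x$, with respect to $dy_1\cdots dy_{n-1}$. Multiplying by $x=y_1+\dots+y_n$ and using symmetry, we get
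$$xu^{n\otimes}(x)=n\,\tilde u\otimes u^{(n-1)\otimes}(x).$$
Divide by $n!$ and sum over $n\geq2$. This yields $\tilde q=\tilde u+\tilde u\otimes q$ on $(0,\infty)$, which is (\ref{fwd}).

The series for $q$ and $k$ converge absolutely in $L^1$. Multiplying them as in the identity $e^se^{-s}=1$, we obtain $k+q\otimes k=-q$ a.e. Therefore
$$\tilde q\otimes k(x)=\tilde u\otimes(k+q\otimes k)(x)=-\tilde u\otimes q(x)=\tilde u(x)-\tilde q(x),$$
which is (\ref{inv}). Fubini's theorem applies in the first equality because
$$\tilde u\otimes(|k|+q\otimes|k|)(x)=\tilde q\otimes|k|(x)\leq xq^{2\otimes}(x)<\infty.\eqno\Box$$

The second lemma identifies the constant in (d).

\begin{lem}
If $u\in{\bf L}$, then $\liminf_{x\to\infty}q(x)/u(x)=e^\lambda$.
\end{lem}

Proof. By (\ref{fwd}), (\ref{ker}) and Fatou's lemma, the lower limit is at least $1+\I{q}=e^\lambda$. For the reverse inequality, suppose that $q\geq cu$ on $[A,\infty)$ for some $c,A>0$. We show that $c\leq e^\lambda$.

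Let $\epsilon>0$. For each $y\in[0,1)$, the series $\sum_ne^{\epsilon^2(n+y)}u(n+y)$ diverges by the ratio test. Integrating in $y$ gives $\int_0^\infty e^{\epsilon^2x}u(x)dx=\infty$. Set
$$w(x):=\exp(\epsilon^2\min(x,T)).$$
As $T$ runs over $[0,\infty)$, the integral $\I{wu}$ increases continuously from $\lambda$ to $\infty$. Choose $T$ so that $\I{wu}=\lambda+\epsilon$. Since $w(x+y)\leq w(x)w(y)$, we have $\I{wu^{n\otimes}}\leq(\lambda+\epsilon)^n$, and hence $\I{wq}\leq e^{\lambda+\epsilon}-1$. It follows that
$$e^\lambda(e^\epsilon-1)\geq\I{(w-1)q}\geq c\int_A^\infty(w(x)-1)u(x)dx\geq c\bigl(\epsilon-\lambda(e^{\epsilon^2A}-1)\bigr).$$
Dividing by $\epsilon$ and letting $\epsilon\to0$, we get $c\leq e^\lambda$.\hfill$\Box$

\medskip
Proof of Theorem 1.1. (i) Suppose that (a) holds. Then (\ref{inv}) is valid for all large $x$. By (\ref{sub}) and $|k|\leq q$, Lemma 2.1 (i) applies with $g=h=q$ and gives
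$$\frac{u(x)}{q(x)}=1+\frac{q\odot k(x)}{q(x)}\to1+\I{k}=e^{-\lambda}.$$
Since $q\in{\bf L}$, this proves (c).

Suppose that (c) holds. By (\ref{fwd}),
$$\frac{u\odot q(x)}{u(x)}=\frac{q(x)}{u(x)}-1\to e^\lambda-1=\I{q}.$$
So Lemma 2.1 (ii) applies with $g=u$ and $h=q$. The choice $f=q$ gives (a), and the choice $f=u$ gives (b).

Finally, (c) trivially implies (d), and (d) implies (c) by Lemma 3.2.

\medskip
(ii) If (c) holds, then $p\in{\bf L}$, so $p$ is eventually locally bounded by (U).

Conversely, assume (b) and let $p$ be eventually locally bounded. By (U), so is $s:=q/u$. Thus, for every sufficiently large $A$, the quantity $S_A(x):=\sup_{A\leq z\leq x}s(z)$ is finite for all $x\geq A$. Let $K_x$ be the kernel (\ref{ker}) for $g=u$. Splitting the integral in (\ref{fwd}) at $A$, we have for $x\geq A$
\begin{equation}\label{split}
s(x)\leq1+\int_0^AK_x(z)q(z)dz+S_A(x)\int_A^\infty K_x(z)u(z)dz.
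\end{equation}
As $x\to\infty$, the first integral tends to $\int_0^Aq(z)dz\leq e^\lambda-1$, by (U). The second tends to $\int_A^\infty u(z)dz$, by (\ref{sub}) and Lemma 2.1 (i) with $g=h=u$, applied to the function $u1_{(A,\infty)}$.

First fix $A$ so large that $\int_A^\infty u(z)dz<1/2$. Then there is $B>A$ such that $s(x)\leq1+e^\lambda+S_A(x)/2$ for $x\geq B$. Hence
$$S_A(T)\leq S_A(B)+1+e^\lambda+S_A(T)/2\qquad\mbox{for all }T\geq B.$$
Because $S_A(T)$ is finite, this bounds $s$ on $[A,\infty)$ by $M:=2(S_A(B)+1+e^\lambda)$. Now use (\ref{split}) with any $A'>A$ in place of $A$ to get
$$\limsup_{x\to\infty}s(x)\leq e^\lambda+M\int_{A'}^\infty u(z)dz.$$
Letting $A'\to\infty$ and recalling Lemma 3.2, we conclude that $s(x)\to e^\lambda$. This is (c).

\medskip
(iii) By the Cauchy--Schwarz inequality, $u^{2\otimes}\leq\I{u^2}$ everywhere. Hence $u^{n\otimes}\leq\lambda^{n-2}\I{u^2}$ for $n\geq2$, and so $q\leq u+e^\lambda\I{u^2}$. Under (b), the right-hand side is eventually locally bounded by (U). Thus (b) implies (c) by (ii), and (i) gives the remaining implications.\hfill$\Box$

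\medskip
Proof of Corollary 1.1. Put $q_t:=(e^{\lambda t}-1)p^t=\sum_{n\geq1}t^nu^{n\otimes}/n!$. This increases with $t$, and the binomial theorem gives $q_{2t}=2q_t+q_t^{2\otimes}$ everywhere. Suppose that $p^t\in\mathcal S_d$. Then $\phi\in\mathcal S_d$ by Theorem 1.1 (i), applied with $\lambda t$ in place of $\lambda$. Moreover, $q_{2t}(x)\sim2e^{\lambda t}q_t(x)$, so $q_{2t}$ is eventually locally bounded by (U). The same is then true of $q_r$ for $0<r\leq2t$. By Theorem 1.1 (ii) and (i), for all these $r$ we have $(1-e^{-\lambda r})p^r(x)\sim r\lambda\phi(x)$ and $p^r\in\mathcal S_d$. Repeated doubling reaches every $r>0$.\hfill$\Box$

\begin{rem}
(a) Identity (\ref{fwd}) is the classical size-bias equation for infinitely divisible laws on $\mathbb R_+$; see Steutel and van Harn (2004). Its discrete form has long been used to compare the coefficients of a power series with those of its exponential, for example by Wright (1967) and Hawkes and Jenkins (1978). Identity (\ref{inv}) comes from it by convolution with the inverse of that exponential. We have not found its combination with $|k|\leq q$ and (D) in earlier work on subexponential densities.

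(b) The statement of Lemma 3.2 is not new. Lower limits of this kind were obtained with slowly growing weights by Rudin (1973), by Foss and Korshunov (2007), whose Sect.\ 3 treats densities, and by Denisov et al.\ (2008). The weight idea is theirs. In the proof above, one truncated exponential replaces their inductively constructed weight.

(c) The supremum argument after (\ref{split}) is modelled on the usual proof of Kesten's bound, as in Foss et al.\ (2013). Here it is applied once to $q$, rather than to each convolution power of $u$.
\end{rem}

\end{document}
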